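\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\V{\mathbf{V}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\fa{\mathfrak{a}}
\def\e{\varepsilon}
\def\dv{\operatorname{div}}
\def\loc{\mathrm{loc}}

\begin{document}

\title{Boundary Value Problems for Kolmogorov Operators\\ in Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Kolmogorov operator $\partial_t+x\cdot\nabla_Y-\dv_x(a\nabla_x)$ when the velocity $x$ ranges over the region above a Lipschitz graph. The matrix $a=a(x')$ is real, symmetric and merely measurable. We prove that the $L^2$ Neumann and regularity problems are well posed, with nontangential maximal function estimates in the kinetic geometry and no restriction on the Lipschitz constant. The proof covers a class of H\"ormander operators with polynomial coefficients, including the sub-Laplacian on flag domains in every Heisenberg group.

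\medskip
\noindent{\it MR (2020) Subject Classification}: 35H10, 35K70, 42B37.
\end{abstract}

\section{Introduction}

Let $d\ge2$ and $\omega=\{x=(x',x_d)\in\R^d: x_d>\phi(x')\}$, where $\|\nabla\phi\|_\infty\le M_0$. Let $a$ be a measurable real symmetric matrix with
\begin{equation}\label{ell}
a=a(x'),\qquad \Lambda^{-1}I\le a\le\Lambda I .
\end{equation}
Consider the Kolmogorov operator
\begin{equation}\label{K}
\mathcal K=\partial_t+x\cdot\nabla_Y-\dv_x(a\nabla_x),\qquad (x,Y,t)\in\omega\times\R^d\times\R .
\end{equation}
Our goal is to solve its Neumann and regularity problems with square integrable data. The argument applies to a wider class. On $\Omega=\omega\times\R^n$, with points $(x,y)$, set
$$
\mathcal L=X_0-\sum_{j,k=1}^dX_j(a_{jk}X_k),\qquad X_j=\partial_{x_j}+\A_j(x)\cdot\nabla_y,\qquad X_0=\V(x)\cdot\nabla_y,
$$
where $\A_j,\V:\R^d\to\R^n$ are polynomials of degree at most $\kappa$. The choice $y=(Y,t)$, $\A_j=0$, $\V=(x,1)$ gives $\mathcal K$. We study the Neumann problem
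\begin{equation}\label{NP}
\mathcal Lu=0\ \text{ in }\Omega,\qquad \partial u/\partial\nu=g\ \text{ on }\partial\Omega,
\end{equation}
and the Dirichlet problem
\begin{equation}\label{DP}
\mathcal Lu=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\end{equation}
Write $Xu=(X_1u,\dots,X_du)$. On $\partial\Omega$ we use the measure $dx'dy$, which is comparable to surface measure. A weak solution of \eqref{NP} is a function with $u,Xu\in L^2_{\loc}(\overline\Omega)$ such that
$$
\int_\Omega(aXu\cdot X\psi-uX_0\psi)=\int_{\partial\Omega}g\psi\qquad\text{for all }\psi\in C_0^\infty(\R^{d+n}).
$$
For \eqref{DP} we take $\psi\in C_0^\infty(\Omega)$ and require that $u$ have trace $f$. The trace exists because $X_d$ is transversal to $\partial\Omega$.

Let $\B_{jk}=\partial_j\A_k-\partial_k\A_j$. For $\xi\in\R^n$, let $P_\xi$ be the vector of polynomials with components $\xi\cdot\B_{jk}$ and $\xi\cdot\V$. We assume H\"ormander's condition, which here reads
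\begin{equation}\label{H}
P_\xi\not\equiv0\qquad\text{for every }\xi\ne0 .
\end{equation}
Define
$$
m(x,\xi)=\max_\alpha|\partial^\alpha P_\xi(x)|^{\frac1{|\alpha|+2}},\qquad
|\xi|_{x,r}^2=\sum_\alpha r^{2|\alpha|+4}|\partial^\alpha P_\xi(x)|^2,
$$
and let $E(x,r)=\{h\in\R^n:|h\cdot\xi|\le|\xi|_{x,r}\text{ for all }\xi\}$. For a function $F$ put
$$
F^x(z,y)=F(z,y+\Gamma(x,z)),\qquad \Gamma(x,z)=\sum_j(z_j-x_j)\int_0^1\A_j(x+s(z-x))\,ds .
$$
Let $\delta(z)=z_d-\phi(z')$ and $W(x,r)=\{z:|z'-x'|<r,\ r<\delta(z)<2r\}$. For $(x,y)\in\partial\Omega$, the nontangential maximal function is
$$
N(F)(x,y)=\sup_{r\in2^{\mathbb Z}}\Big(\fint_{E(x,r)}\fint_{W(x,r)}|F^x(z,y+h)|^2\,dz\,dh\Big)^{1/2}.
$$

\begin{thm}\label{main1}
Assume \eqref{ell} and \eqref{H}. For each $g\in L^2(\partial\Omega)$, the problem \eqref{NP} has a weak solution with $N(Xu)\in L^2(\partial\Omega)$. This solution is unique up to an additive constant, and
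\begin{equation}\label{e1}
\|N(Xu)\|_{L^2(\partial\Omega)}\le C\|g\|_{L^2(\partial\Omega)} .
\end{equation}
The constant $C$ depends only on $d,n,\kappa,M_0$ and $\Lambda$.
\end{thm}

Let $T=(T_1,\dots,T_{d-1})$ be the tangential vector fields $T_j=X_j+(\partial_j\phi)X_d$. Define $Mf$ by $\widehat{Mf}(x,\xi)=m(x,\xi)\widehat f(x,\xi)$, where the hat is the unitary Fourier transform in $y$.

\begin{thm}\label{main2}
Assume \eqref{ell} and \eqref{H}, and let $f,Tf,Mf\in L^2(\partial\Omega)$. Then \eqref{DP} has a unique weak solution with $N(Xu)\in L^2(\partial\Omega)$. It satisfies
\begin{align}
\|N(Xu)\|_{L^2(\partial\Omega)}&\le C\big\{\|Tf\|_{L^2(\partial\Omega)}+\|Mf\|_{L^2(\partial\Omega)}\big\},\label{e2}\\
\|N(u)\|_{L^2(\partial\Omega)}&\le C\|f\|_{L^2(\partial\Omega)}.\label{e3}
\end{align}
It also solves \eqref{NP} for some $g\in L^2(\partial\Omega)$, and
\begin{equation}\label{e4}
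\|g\|_{L^2(\partial\Omega)}\approx\|Tf\|_{L^2(\partial\Omega)}+\|Mf\|_{L^2(\partial\Omega)} .
\end{equation}
The constants have the same dependence as in Theorem \ref{main1}.
\end{thm}

\begin{remark}
For $\mathcal K$ we have $F^x=F$, and $E(x,r)$ is the kinetic ellipsoid $\{r^{-4}t^2+r^{-6}|Y-tx|^2\le1\}$. Also,
$$
\|Mf\|_2\approx\big\||\partial_t+x\cdot\nabla_Y|^{1/2}f\big\|_2+\big\||\nabla_Y|^{1/3}f\big\|_2 .
$$
By \eqref{e4}, this much regularity of $f$ is necessary for the Neumann data to lie in $L^2$.
\end{remark}

\begin{remark}
The corresponding elliptic theory is due to Jerison and Kenig \cite{JK1,JK2} and to Kenig and Pipher \cite{KP}. For the heat equation see Brown \cite{Br}, and for parabolic equations with rough coefficients see \cite{N1,AEN}.

Earlier work on $\mathcal K$ in Lipschitz domains concerns the Dirichlet problem. Nystr\"om and Polidoro \cite{NyP} proved boundary comparison principles, and Nystr\"om \cite{N2} proved the $A_\infty$ property of the Kolmogorov measure. Litsg{\aa}rd and Nystr\"om \cite{LN} transferred reverse H\"older inequalities from the elliptic measure to the Kolmogorov measure in the domains considered here. So for $\mathcal K$ the Dirichlet estimate \eqref{e3} is essentially known. The recent paper \cite{N3} solves the kinetic Kato problem and names boundary value problems as an expected application. We know of no earlier proof of \eqref{e1}, \eqref{e2} or \eqref{e4} for $\mathcal K$, even when $a=I$. One obstacle is that the drift depends on $x_d$, so the theory of transversally independent operators does not apply.
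\end{remark}

\begin{remark}
If $\V=0$, $a=I$ and the $\A_j$ are linear, the class contains the sub-Laplacian of every Carnot group of step two, and $\Omega$ is a flag domain. Orponen and Villa \cite{OV} solved the $L^2$ problems on flag domains in $\mathbb H^1$, and asked for the same in $\mathbb H^k$, $k\ge2$ \cite[Question 2]{OV}. Our theorems give solvability, with the maximal function estimates, for every $k$. The data are attained in the weak sense described above. We do not prove the pointwise boundary limits or the layer potential representation that \cite{OV} obtains for $k=1$.
\end{remark}

The method comes from Shen's work \cite{S2} on the semiclassical magnetic Laplacian, which builds on \cite{S1}. There, commutators create an interior error in the Rellich identity. This error is controlled by estimates weighted with a function $m$, whose reciprocal is the critical length of the magnetic field. The same estimates compensate for the fact that a covariant derivative of a solution is not a solution.

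The Fourier transform in $y$, used for the heat equation in \cite{Br}, turns $\mathcal L$ into a family of magnetic Schr\"odinger operators with imaginary potentials. Three further steps are needed to carry out Shen's scheme for this family.

First, the potential changes sign and contributes nothing to the real part of the energy. We recover coercivity with a multiplier of the kind used in \cite{AH} and an uncertainty principle in the spirit of \cite{Fe,HN}. Second, we replace $m$ by a comparable function that varies as slowly as we wish. The weighted estimates then follow directly, without the Green and Neumann functions used in \cite{S2}. Third, Plancherel's theorem does not control a supremum taken inside the integral in $y$. At each scale we therefore compare the low frequency part of a solution with an elliptic solution, and we sum the squares of the errors over all scales.

\section{Preliminaries}

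For $x\in\partial\omega$ let
$$
\Delta(x,r)=\{z\in\partial\omega:|z'-x'|<r\},\qquad S(x,r)=\{z\in\omega:|z'-x'|<r,\ \delta(z)<r\}.
$$
The change of variables $y\mapsto y-\int_0^{x_d}\A_d(x',s)\,ds$ preserves the measures, $P_\xi$, and all norms in the theorems. We may therefore assume that $\A_d=0$, so that $X_d=\partial_d$.

The \emph{flat coordinates} are $(x',s)$ with $s=\delta(x)$. With $\widetilde X=(T,X_d)$ we have $aXu\cdot X\psi=\widetilde a\widetilde Xu\cdot\widetilde X\psi$, where $\widetilde a=\widetilde a(x')$ is real, symmetric and elliptic. We call $a$ \emph{regular} if $\widetilde a$ is smooth. Mollifying $\widetilde a$ gives regular matrices $a_\e\to a$ a.e., which satisfy \eqref{ell} with a constant depending only on $\Lambda$ and $M_0$.

We use two classical facts about solutions of $\dv(a\nabla U)=0$ in $\omega$. Solutions that vanish on a surface ball are H\"older continuous up to that ball. Also, there is $p\in(2-\frac2d,2)$ such that the solution of the Dirichlet problem with data $f$ has its usual nontangential maximal function bounded in $L^p(\partial\omega)$ by $C\|f\|_{L^p(\partial\omega)}$. See \cite{JK1,Ke}. The exponents and constants depend only on $d,M_0,\Lambda$. We fix this $p$.

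\begin{lemma}\label{elliptic}
There is $\gamma>0$ with the following property. Suppose $U\in H^1(S(x,r))$ and $-\dv(a\nabla U)=\dv F_1+F_0$. Then, for $0<\theta\le1/4$,
\begin{align*}
\Big(\fint_{S(x,\theta r)}|U|^2\Big)^{\frac12}\le{}& C\theta^\gamma\Big(\fint_{S(x,r)}|U|^2\Big)^{\frac12}+C_\theta\Big(\fint_{\Delta(x,r)}|U|^p\Big)^{\frac1p}\\
&+C_\theta\, r\Big(\fint_{S(x,r)}|F_1|^2+\delta^2|F_0|^2\Big)^{\frac12}.
\end{align*}
\end{lemma}

\begin{proof}
Take $r=1$. Let $U_1\in H^1_0(S(x,1))$ solve the same equation. Hardy's inequality gives $\|U_1\|_{H^1}\le C(\|F_1\|_2+\|\delta F_0\|_2)$.

Let $U_2$ solve the homogeneous equation in $\omega$ with data $\eta U$, where $\eta$ is a cutoff that equals $1$ on $\Delta(x,1/2)$ and is supported in $\Delta(x,3/4)$. Its nontangential maximal function $U_2^+$ satisfies $|U_2(z+se_d)|\le\min\{U_2^+(z),Cs^{(1-d)/p}\|U_2^+\|_p\}$. Integrating in $s$ and $z$ gives
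$$
\|U_2\|_{L^{pd/(d-1)}(\omega)}\le C\|U_2^+\|_p\le C\|U\|_{L^p(\Delta(x,1))},
$$
and $pd/(d-1)>2$. Finally, $U-U_1-U_2$ solves the homogeneous equation and vanishes on $\Delta(x,1/2)$. Apply the boundary H\"older estimate to it.
\end{proof}

\section{The function $m(x,\xi)$}\label{sec-m}

In Sections \ref{sec-m}--\ref{sec-R} we fix $\xi\ne0$. We write $A_j=\xi\cdot\A_j$, $B_{jk}=\xi\cdot\B_{jk}$, $V=\xi\cdot\V$, $P=P_\xi$ and $m=m(\cdot,\xi)$. The transformed operator is
$$
L=-D\cdot aD+iV,\qquad D=\nabla+iA .
$$
We also write $T$ for the transform of $T$. Constants do not depend on $\xi$. Note that $|\nabla|u||\le|Du|$ and $|\partial^\alpha P|\le m^{|\alpha|+2}$. Moreover $\inf m>0$, because some derivative of $P$ is a nonzero constant.

\begin{lemma}\label{slow}
For $K\ge1$ let $m_K=\max_\alpha K^{|\alpha|}|\partial^\alpha P|^{1/(|\alpha|+2)}$. Then $m\le m_K\le K^\kappa m$, the function $m_K$ is locally Lipschitz, and
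\begin{equation}\label{mK}
|\nabla m_K|\le CK^{-2}\,m\,m_K\quad\text{a.e.},
\end{equation}
with $C$ independent of $K$. In particular, $1/m$ is Lipschitz. For each $R$, we have $m(z)\approx m(x)$ whenever $|z-x|\le R/m(x)$, with constants depending on $R$.
\end{lemma}

\begin{proof}
Suppose the maximum is attained at a given point by $\alpha$, with $|\alpha|=j$. At that point $|\partial^\alpha P|=(K^{-j}m_K)^{j+2}>0$. If $|\beta|=j+1$, then
$$
|\partial^\beta P|=|\partial^\beta P|^{\frac1{j+3}}|\partial^\beta P|^{\frac{j+2}{j+3}}\le m\,(K^{-j-1}m_K)^{j+2}=K^{-j-2}m\,|\partial^\alpha P| .
$$
So each function attaining the maximum is smooth near the point, with logarithmic gradient at most $CK^{-2}m$ there. This proves \eqref{mK}. The case $K=1$ shows that $1/m$ is Lipschitz, which gives $m(z)\ge c\,m(x)$. Taylor's formula gives $m(z)\le Cm(x)$.
\end{proof}

\begin{lemma}\label{unc}
For $u\in H^1_{\loc}(\overline\omega)$,
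$$
\int_\omega m^2|u|^2\le C\int_\omega\big(|Du|^2+m^{-2}V^2|u|^2\big).
$$
\end{lemma}

\begin{proof}
Fix $x\in\omega$. Let $r=1/m(x)$ and $\mathcal O=\{z\in\omega:|z'-x'|<r,\ |\delta(z)-\delta(x)|<r\}$. Then $m\approx1/r$ on $\mathcal O$. The polynomial $r^2P(x+r\,\cdot)$ has norm comparable to $1$. By the equivalence of norms on polynomials, there is a ball $\mathcal B\subset\mathcal O$ of radius $cr$ on which some component of $P$ has absolute value at least $cr^{-2}$.

If that component is $V$, then $r^{-2}\int_{\mathcal B}|u|^2\le C\int_{\mathcal B}m^{-2}V^2|u|^2$. If it is $B_{jk}$, take $\eta\in C_0^\infty(\mathcal B)$ with $0\le\eta\le1$, $\eta=1$ on $\frac12\mathcal B$ and $|\nabla\eta|\le C/r$. Since $[D_j,D_k]=iB_{jk}$, integration by parts gives
$$
cr^{-2}\int\eta^2|u|^2\le\Big|\int B_{jk}\eta^2|u|^2\Big|\le\int\eta^2|Du|^2+\frac Cr\int\eta|u||Du| .
$$
Hence $r^{-2}\int_{\frac12\mathcal B}|u|^2\le C\int_{\mathcal B}|Du|^2$.

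In both cases, Poincar\'e's inequality for $|u|$ on $\mathcal O$ yields the asserted inequality with $\mathcal O$ in place of $\omega$. Multiply it by $m(x)^d$ and integrate over $x\in\omega$.
\end{proof}

Let $\cH$ be the Hilbert space with norm $\|u\|_\cH^2=\int_\omega(|Du|^2+m^2|u|^2)$, and let $\cH_0$ be the subspace of functions with zero trace. Functions with bounded support are dense in both. The form
$$
\fa(u,\psi)=\int_\omega\big(aDu\cdot\overline{D\psi}+iVu\overline\psi\big)
$$
is bounded on $\cH$.

\begin{lemma}\label{coer}
For a small fixed $\e>0$, the function $\zeta=1+i\e V/m^2$ satisfies
\begin{equation}\label{c1}
\Re\,\fa(u,\zeta u)\ge c\|u\|_\cH^2\qquad\text{for }u\in\cH .
\end{equation}
If $\eta\ge0$ and $|\nabla\eta|/m$ are bounded, then
\begin{equation}\label{c2}
\|\eta u\|_\cH^2\le C|\fa(u,\zeta\eta^2u)|+C\|u\nabla\eta\|_2^2,
\end{equation}
with $C$ independent of $\eta$. When $\eta$ has compact support, \eqref{c2} holds for all $u\in H^1_{\loc}(\overline\omega)$.
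\end{lemma}

\begin{proof}
We have $|V/m^2|\le1$ and $|\nabla(V/m^2)|\le Cm$. Since $aDu\cdot\overline{Du}$ is real,
$$
\Re\,\fa(u,\zeta u)\ge\Lambda^{-1}\|Du\|_2^2+\e\|Vu/m\|_2^2-C\e\|Du\|_2\|mu\|_2 .
$$
By Lemma \ref{unc}, the first two terms are at least $(2\Lambda)^{-1}\|Du\|_2^2+c\e\|mu\|_2^2$. They absorb the third when $\e$ is small. For \eqref{c2}, apply \eqref{c1} to $\eta u$ and use
$$
|\fa(\eta u,\zeta\eta u)-\fa(u,\zeta\eta^2u)|\le C\|u\nabla\eta\|_2\big(\|\eta u\|_\cH+\|u\nabla\eta\|_2\big).\qedhere
$$
\end{proof}

\section{Weighted energy estimates}

We write $v=|Du|+m|u|$. If $\eta\ge0$ is bounded and $|\nabla\eta|\le Cm\eta$, integration along vertical lines gives the trace inequality
\begin{equation}\label{trace}
\int_{\partial\omega}\eta^2m|u|^2\le\int_\omega\big|\partial_d(\eta^2m|u|^2)\big|\le C\int_\omega\eta^2v^2 .
\end{equation}
For $u\in\cH$, we say that $Lu=F$ with Neumann data $g$ if
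$$
\fa(u,\psi)=\int_\omega F\overline\psi+\int_{\partial\omega}g\overline\psi\qquad\text{for all }\psi\in\cH .
$$

\begin{thm}\label{energy}
{\rm(a)} For $g\in L^2(\partial\omega)$ there is a unique $u\in\cH$ with $Lu=0$ and Neumann data $g$. It satisfies
$$
\int_\omega mv^2+\int_{\partial\omega}m^2|u|^2\le C\int_{\partial\omega}|g|^2 .
$$
{\rm(b)} Suppose $Tf,mf\in L^2(\partial\omega)$ and $m^{-1/2}F\in L^2(\omega)$. There is a unique $u\in\cH$ with $Lu=F$ in $\omega$ and trace $f$. It satisfies
$$
\int_\omega mv^2\le C\int_{\partial\omega}\big(|Tf|^2+m^2|f|^2\big)+C\int_\omega m^{-1}|F|^2 .
$$
\end{thm}

\begin{proof}
Multiplication by $\zeta$ is an isomorphism of $\cH$ and of $\cH_0$. So \eqref{c1} allows us to use the Lax--Milgram theorem in both spaces.

Let $\eta=\min(m_K,R)^{1/2}$. By \eqref{mK}, $|\nabla\eta|\le CK^{-2}m\eta$. Fix $K$ so large that the last term of \eqref{c2} can be absorbed. Then, uniformly in $R$, we have $\eta^2\le Cm$ and
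\begin{equation}\label{wt}
\int_\omega\eta^2v^2\le C|\fa(u,\zeta\eta^2u)|\qquad\text{for }u\in\cH .
\end{equation}

In (a), $g$ defines a bounded functional on $\cH$, by \eqref{trace} and $\inf m>0$. The right side of \eqref{wt} is at most
$$
C\int_{\partial\omega}\eta^2|u||g|\le C\|g\|_2\Big(\int_{\partial\omega}\eta^2m|u|^2\Big)^{1/2}.
$$
Apply \eqref{trace} and let $R\to\infty$.

For (b), choose $\beta\in C_0^\infty(-1,1)$ with $\beta(0)=1$, and set $\Phi(x+se_d)=f(x)\beta(sm(x))$ for $x\in\partial\omega$. Since $A_d=0$, we have $\partial_dA_j=B_{dj}$. So $|A(x+se_d)-A(x)|\le Cm(x)$ for $0<s<1/m(x)$. Together with $|\nabla m|\le Cm^2$, this gives $|D\Phi|+m|\Phi|\le C(|Tf(x)|+m(x)|f(x)|)$ on that segment. Hence
$$
\int_\omega m\big(|D\Phi|+m|\Phi|\big)^2\le C\int_{\partial\omega}\big(|Tf|^2+m^2|f|^2\big).
$$
In particular $\Phi\in\cH$. Solve for $u-\Phi\in\cH_0$, apply \eqref{wt} to $u-\Phi$, use the Cauchy--Schwarz inequality, and let $R\to\infty$.
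\end{proof}

\section{Rellich estimates}\label{sec-R}

Suppose $a$ is regular and the data in Theorem \ref{energy} are smooth and compactly supported in flat coordinates. In those coordinates the coefficients of $L$ are locally Lipschitz, so $u$ is locally in $H^2$ up to the boundary. We call this the \emph{smooth case}.

\begin{lemma}\label{rellich}
In the smooth case, let $f$ and $g$ be the Dirichlet and Neumann data of $u$. Then
$$
\int_{\partial\omega}|Du|^2\le C\min\Big\{\int_{\partial\omega}|g|^2,\int_{\partial\omega}|Tf|^2\Big\}+C\int_\omega\big(mv^2+m^{-1}|F|^2\big).
$$
\end{lemma}

\begin{proof}
Work in flat coordinates, and let $\widetilde D=(T,\partial_s)$. Then $g=-(\widetilde a\widetilde Du)_d$ at $s=0$. The commutator $[\partial_s,\widetilde D]$ is multiplication by a vector of length at most $Cm^2$.

Let $\eta$ be a cutoff at scale $R$. Test the equation with $\eta^2\partial_su$ and take real parts. Since $\widetilde a$ is symmetric and independent of $s$,
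$$
2\Re\big(\widetilde a\widetilde Du\cdot\overline{\partial_s\widetilde Du}\big)=\partial_s\big(\widetilde a\widetilde Du\cdot\overline{\widetilde Du}\big).
$$
The commutator and the potential each contribute at most $C\int m^2|u||Du|$. We obtain
$$
\Big|\int_{s=0}\eta^2\Big(\widetilde a\widetilde Du\cdot\overline{\widetilde Du}+2\Re\, g\,\overline{\partial_su}\Big)\Big|
\le C\int_\omega\big(m^2|u|+|F|\big)|Du|+\frac CR\int_\omega|Du|^2 .
$$
Ellipticity and the Cauchy--Schwarz inequality give the bound in terms of $g$. The expression in parentheses on the left also equals
$$
\sum_{j,k<d}\widetilde a_{jk}T_kf\,\overline{T_jf}-\widetilde a_{dd}|\partial_su|^2,
$$
which gives the bound in terms of $Tf$. Let $R\to\infty$.
\end{proof}

\begin{thm}\label{fixed}
Let $a$ satisfy \eqref{ell}.

{\rm(a)} In Theorem \ref{energy}(a), the trace $f$ satisfies $\|Tf\|_2+\|mf\|_2\le C\|g\|_2$.

{\rm(b)} In Theorem \ref{energy}(b), the solution has Neumann data $g\in L^2(\partial\omega)$, and
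$$
\|g\|_2\le C\big(\|Tf\|_2+\|mf\|_2+\|m^{-1/2}F\|_2\big).
$$

{\rm(c)} If $F=0$ in Theorem \ref{energy}(b), then $\int_\omega m|u|^2\le C\int_{\partial\omega}|f|^2$.
\end{thm}

\begin{proof}
In the smooth case, (a) and (b) follow from Lemma \ref{rellich} and Theorem \ref{energy}. For general $a$ and smooth data, let $u_\e$ be the solution for $a_\e$. By \eqref{c1},
\begin{equation}\label{conv}
\|u_\e-u\|_\cH\le C\|(a_\e-a)Du\|_2\to0 .
\end{equation}
The functions $Tf_\e$ and $g_\e$ are bounded in $L^2(\partial\omega)$, so we may pass to weak limits. General data are handled by density.

Part (c) is the duality argument of \cite{S2}. Let $G\in C_0^\infty(\omega)$, and let $w\in\cH_0$ solve $L^*w=G$. The adjoint is obtained by replacing $V$ with $-V$. So by (b) the Neumann data $g_w$ of $w$ satisfy $\|g_w\|_2\le C\|m^{-1/2}G\|_2$. Since
$$
0=\fa(u,w)=\int_\omega u\overline G+\int_{\partial\omega}f\,\overline{g_w},
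$$
the estimate follows.
\end{proof}

\section{Nontangential maximal function estimates}

The frequency $\xi$ now varies. Radii $r$ are dyadic, and $x\in\partial\omega$. Fix an even $\varphi\in C_0^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. For given $x$, let $\Pi_r$ be the Fourier multiplier in $y$ with symbol $\varphi(|\xi|_{x,r})$. A linear change of variables shows that its kernel is a fixed Schwartz function, rescaled to the ellipsoid $E(x,r)$.

Let $z\in S(x,8r)$. By Lemma \ref{slow},
\begin{equation}\label{supp}
\begin{aligned}
&m(z,\xi)\approx m(x,\xi)\le C/r&&\text{if }|\xi|_{x,r}\le2,\\
&m(z,\xi)\ge c/r&&\text{if }|\xi|_{x,r}\ge1 .
\end{aligned}
\end{equation}
Differentiating $F^x$ gives $(X_jF)^x=\partial_{z_j}F^x+\A_j^x\cdot\nabla_yF^x$, where
$$
\A^x_j(z)=\sum_k(z_k-x_k)\int_0^1s\,\B_{kj}(x+s(z-x))\,ds .
$$
Thus the vector $\mathcal A=(\xi\cdot\A_j^x)_j$ satisfies
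\begin{equation}\label{gauge}
|\mathcal A(z)|\le Cr\,m(z,\xi)^2\le Cm(z,\xi)\qquad\text{if }|\xi|_{x,r}\le2 .
\end{equation}

Let $\cM$ be the centered maximal operator on $\partial\Omega$ associated with the boxes
$$
Q(x,y,r)=\{(z,y+\Gamma(x,z)+h):z\in\Delta(x,r),\ h\in E(x,r)\}.
$$
These are versions of the balls of \cite{NSW}. Put $\cM_pF=\cM(|F|^p)^{1/p}$. Let $\cM_x$ be the maximal operator on $\R^n$ associated with the sets $y+E(x,r)$.

\begin{lemma}\label{maximal}
The operator $\cM_p$ is bounded on $L^2(\partial\Omega)$, and $\cM_x$ is bounded on $L^2(\R^n)$ uniformly in $x$. Moreover, for $\rho\in\{r,4r\}$,
\begin{equation}\label{Mp}
\Big(\fint_{\Delta(x,\rho)}|\Pi_rF^x(z,y)|^p\,dz\Big)^{1/p}\le C\cM_pF(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda\ge1$ we have $\lambda^2E(x,r)\subset E(x,\lambda r)\subset\lambda^{\kappa+2}E(x,r)$. Suppose $z,z_1$ are within distance $Cr$ of $x$. Taylor's formula gives $E(z,r)\subset CE(x,r)$. Stokes' theorem on the triangle with vertices $x,z,z_1$ gives
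$$
\Gamma(x,z)+\Gamma(z,z_1)-\Gamma(x,z_1)\in CE(x,r).
$$
So the boxes are doubling, and a box of radius at most $r$ that meets $Q(x,y,r)$ lies in $Q(x,y,Cr)$. The Vitali argument applies to $\cM$ and to $\cM_x$. Since $p<2$, the first assertions follow.

For \eqref{Mp}, use Jensen's inequality and split the kernel of $\Pi_r$ along the sets $2^jE(x,r)\subset E(x,2^jr)$. Its rapid decay outweighs the factor $2^{Cj}$ lost in enlarging the box.
\end{proof}

A family of functions $e_r(x,y)\ge0$ is called an \emph{error of size $I$} if $\sum_r\|e_r\|^2_{L^2(\partial\Omega)}\le CI$. In that case $\|\sup_re_r\|_2^2\le CI$. The errors may change from line to line.

\begin{lemma}\label{err}
Let $\Psi=\Psi_{x,r}(z,y)$ and $q=q(z,\xi)\ge0$.

{\rm(a)} Suppose that, for each $\xi$,
$$
\int_{S(x,4r)}|\widehat\Psi|^2\,dz\le C\int_{S(x,8r)}\min(1,rm)^2q^2\,dz .
$$
Then $(\fint_{S(x,4r)}|\Psi|^2dz)^{1/2}$ is an error of size $\int_{\R^n}\int_\omega mq^2$.

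{\rm(b)} Suppose that, on $\Delta(x,4r)$, we have $|\widehat\Psi|\le Crmq$ and $\widehat\Psi=0$ unless $rm\le C$. Then $(\fint_{\Delta(x,4r)}|\Psi|^2dz)^{1/2}$ is an error of size $\int_{\R^n}\int_{\partial\omega}q^2$.
\end{lemma}

\begin{proof}
Use Plancherel's theorem in $y$ and Fubini's theorem in $(x,z)$. Part (a) reduces to $\sum_rr^{-1}\min(1,rm)^2\le Cm$, and part (b) to $\sum_{rm\le C}(rm)^2\le C$.
\end{proof}

By \eqref{supp}, part (a) applies to $\Psi=(1-\Pi_r)F^x$ with $q=|\widehat F|$. Define
$$
F^*(x,y)=\sup_r\Big(\fint_{S(x,r)}|F^x(z,y)|^2dz\Big)^{\frac12},\qquad
F^\sharp(x,y)=\sup_r\Big(\fint_{W(x,r)}|F^x(z,y)|^2dz\Big)^{\frac12}.
$$
Clearly $F^\sharp\le CF^*$. We also have
\begin{equation}\label{sharp}
\|N(F)\|_2^2\le C\|F^\sharp\|_2^2+C\iint m|\widehat F|^2,
\end{equation}
where $\iint$ denotes integration over $\omega\times\R^n$. To see this, split $F^x=\Pi_rF^x+(1-\Pi_r)F^x$. By Minkowski's inequality, the first part contributes at most $C\cM_x(F^\sharp(x,\cdot))(y)$ to $N(F)$. The second contributes an error, because averaging in $h$ does not change the integral in $y$.

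Let $\Xi$ be the set of $\xi$ for which $P_\xi$ has the largest possible degree. Its complement is a proper linear subspace. On compact subsets of $\Xi$, the function $m$ has a positive lower bound independent of $x$.

\begin{lemma}\label{key}
Let $w\in L^2(\Omega)$ have trace in $L^2(\partial\Omega)$. Suppose $\widehat w(\cdot,\xi)$ is bounded in $H^1_{\loc}(\overline\omega)$ and vanishes for $\xi$ outside a compact subset of $\Xi$. Suppose also that $L\widehat w=D\cdot G+H$ for each $\xi$. Put $q=|\widehat w|+m^{-1}|G|+m^{-2}|H|$. Then
$$
\|w^*\|_{L^2(\partial\Omega)}^2\le C\|w\|^2_{L^2(\partial\Omega)}+C\iint mq^2 .
$$
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $U=\Pi_rw^x$. Passing from $w$ to $w^x$ multiplies $\widehat w$ by $e^{i\xi\cdot\Gamma}$ and replaces $A$ by $\mathcal A$. Therefore, for a.e.\ $y$, we have $-\dv_z(a\nabla_zU)=\dv_zF_1+F_0$, where
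\begin{equation}\label{F}
\begin{aligned}
\widehat F_1&=\varphi(|\xi|_{x,r})e^{i\xi\cdot\Gamma}\big(ia\mathcal A\widehat w+G\big),\\
\widehat F_0&=\varphi(|\xi|_{x,r})e^{i\xi\cdot\Gamma}\big(i\mathcal A\cdot(aD\widehat w+G)-iV\widehat w+H\big).
\end{aligned}
\end{equation}
Let $|\xi|_{x,r}\le2$. By \eqref{supp} and \eqref{gauge}, on $S(x,4r)$,
$$
r|\widehat F_1|+r\delta|\widehat F_0|\le Crm\big(q+\delta|D\widehat w|\big).
$$
Test the equation for $\widehat w$ with $\delta^2\eta^2\widehat w$, where $\eta$ is a cutoff at scale $r$, and take real parts. Since $\delta m\le C$ on $S(x,8r)$, this gives
$$
\int_{S(x,4r)}\delta^2|D\widehat w|^2\le C\int_{S(x,8r)}q^2 .
$$
So Lemma \ref{err}(a) applies to $rF_1$ and $r\delta F_0$. It also applies to $w^x-U$.

Let $J(r)=(\fint_{S(x,r)}|w^x(z,y)|^2dz)^{1/2}$. Apply Lemma \ref{elliptic} to $U(\cdot,y)$, with a fixed dyadic $\theta$ such that $C\theta^\gamma\le1/2$. Using \eqref{Mp}, we get
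$$
J(\theta r)\le\tfrac12J(r)+C\cM_pw(x,y)+e_r(x,y),
$$
where $e_r$ is an error of size $\iint mq^2$. Since $\int_{\partial\Omega}J(r)^2\le Cr^{-1}\|w\|^2_{L^2(\Omega)}$, we have $J(r)\to0$ a.e.\ as $r\to\infty$. Iterating from large scales gives $w^*\le C\cM_pw+2\sup_re_r$. Lemma \ref{maximal} finishes the proof.
\end{proof}

We call Dirichlet or Neumann data \emph{admissible} if their Fourier transform belongs to $C_0^\infty(\R^{d-1}\times\Xi)$. For such data let $\widehat u(\cdot,\xi)$ be given by Theorem \ref{energy}. By uniqueness and the energy bounds, it depends continuously on $\xi$ in the weak topology of $H^1_{\loc}(\overline\omega)$. Its inverse transform $u$ is a weak solution with $u,Xu\in L^2(\Omega)$.

\begin{thm}\label{ntm}
Suppose $a$ is regular and the data are admissible. Then \eqref{e1} holds for the Neumann problem, and \eqref{e2}--\eqref{e3} hold for the Dirichlet problem.
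\end{thm}

\begin{proof}
For \eqref{e3}, apply Lemma \ref{key} to $w=u$ with $G=H=0$. Then use \eqref{sharp} and Theorem \ref{fixed}(c).

For the other estimates, let $f$ be the trace of $u$ and $v=|D\widehat u|+m|\widehat u|$. Put
$$
I=\iint mv^2+\|Xu\|^2_{L^2(\partial\Omega)}+\|Mf\|^2_{L^2(\partial\Omega)} .
$$
Integrate Theorem \ref{energy} and Lemma \ref{rellich} in $\xi$. This bounds $I$ by $C\|g\|_2^2$ for the Neumann problem, and by $C(\|Tf\|_2^2+\|Mf\|_2^2)$ for the Dirichlet problem. By \eqref{sharp}, it remains to prove that $\|(Xu)^\sharp\|_2^2\le CI$.

Let $w=X_du$. Differentiating $L\widehat u=0$ in $x_d$ gives $L\widehat w=D\cdot G+H$, where
$$
G=ia(\partial_dA)\widehat u,\qquad H=i\partial_dA\cdot aD\widehat u-i(\partial_dV)\widehat u .
$$
Since $|\partial_dA|\le m^2$ and $|\partial_dV|\le m^3$, we have $q\le Cv$. The local $H^2$ bounds for $\widehat u$ in flat coordinates are uniform in $\xi$ on the support of the data. So Lemma \ref{key} applies, and $\|w^*\|_2^2\le CI$.

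We now pass from $X_du$ to $Xu$, following the approach of \cite{KP}. Let $U=\Pi_ru^x$. It satisfies an equation of the form \eqref{F}, with $u$ in place of $w$ and $G=H=0$. Hence $|\widehat F_1|+r|\widehat F_0|\le Crmv$, and both vanish unless $rm\le C$. For fixed $y$ and any constant $c$, Caccioppoli's inequality gives
$$
\Big(\fint_{W(x,r)}|\nabla_zU|^2\Big)^{\frac12}\le\frac Cr\Big(\fint_{S(x,4r)}|U-c|^2\Big)^{\frac12}+e_r,
$$
with an error of size $I$. Take $c$ to be the mean of $U$ on $\Delta(x,4r)$. Integrate along vertical segments, and use the Sobolev--Poincar\'e inequality on $\Delta(x,4r)$. The first term on the right is then at most
$$
C\Big(\fint_{S(x,4r)}|\partial_dU|^2\Big)^{\frac12}+C\Big(\fint_{\Delta(x,4r)}|\nabla_{z'}(U|_{\partial\omega})|^p\Big)^{\frac1p}.
$$
By \eqref{gauge}, the Fourier transform of $\nabla_zU-\Pi_r(Xu)^x$ is at most $Crm\cdot m|\widehat u|$, and it vanishes unless $rm\le C$. The same holds on the boundary for $\nabla_{z'}(U|_{\partial\omega})-\Pi_r(Tf)^x$. By Lemma \ref{err}, these two differences produce errors of size $I$, and so does $(1-\Pi_r)(Xu)^x$. Using \eqref{Mp}, we conclude that
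$$
(Xu)^\sharp\le Cw^*+C\cM_p(Tf)+\sup_re_r .
$$
The square of the $L^2$ norm of the right side is at most $CI$.
\end{proof}

\section{An approximation argument}

Fubini's theorem on the layers $\{r<\delta<2r\}$ shows that
\begin{equation}\label{strip}
\int_{\Omega\cap\{\delta<R\}}|F|^2\le CR\,\|N(F)\|^2_{L^2(\partial\Omega)}\qquad\text{for all }R>0 .
\end{equation}

\begin{thm}\label{exist}
Under the assumptions of Theorems \ref{main1} and \ref{main2}, there are weak solutions that satisfy \eqref{e1} and \eqref{e2}--\eqref{e4}, respectively.
\end{thm}

\begin{proof}
First let the data be admissible, and let $u_\e$ be the solution for $a_\e$. By \eqref{conv} and dominated convergence in $\xi$, we have $u_\e\to u$ and $Xu_\e\to Xu$ in $L^2(\Omega)$. Each average in the definition of $N$ converges, so Theorem \ref{ntm} and Fatou's lemma give \eqref{e1}--\eqref{e3}. Integrating Theorem \ref{fixed}(a) and (b) in $\xi$ gives \eqref{e4}.

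Admissible data are dense in $L^2(\partial\Omega)$. They are also dense for the norm $\|f\|_2+\|Tf\|_2+\|Mf\|_2$: cut off $\widehat f$ in $\xi$ and in $x'$, and then mollify. Let $u_j$ be the solutions for an approximating sequence. By linearity and \eqref{strip}, $Xu_j$ converges in $L^2$ on each strip $\{\delta<R\}$.

For the Dirichlet problem, $u_j$ also converges on strips, by \eqref{e3}. The Neumann data converge in $L^2(\partial\Omega)$, by \eqref{e4}. The limit has all the required properties.

For the Neumann problem, Theorem \ref{energy}(a) shows that $m^{3/2}\widehat u_j$ converges in $L^2(\omega\times\R^n)$. For $x$ in a bounded set $\mathcal O\subset\omega$, condition \eqref{H} gives $m(x,\xi)^{3/2}\ge c_{\mathcal O}\min(|\xi|,1)$. Write $u_j=u_j'+u_j''$, according to $|\xi|\le1$ and $|\xi|>1$. Then $u_j''$, $\nabla_yu_j'$ and $Xu_j'$ converge in $L^2(\mathcal O\times\R^n)$, and hence so does $\nabla_xu_j'$. By Poincar\'e's inequality, $u_j-c_j$ converges in $L^2_{\loc}(\overline\Omega)$ for suitable constants $c_j$. The limit solves \eqref{NP} and satisfies \eqref{e1}.
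\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

Only uniqueness remains.

\begin{lemma}\label{unique}
Let $u$ be a weak solution of \eqref{NP} with $g=0$, or of \eqref{DP} with $f=0$. Suppose $\int_{\Omega\cap\{\delta<R\}}|Xu|^2\le CR$ for all $R\ge1$. Then $u$ is constant.
\end{lemma}

\begin{proof}
Let $U$ be the convolution of $u$ in $y$ with a function in $C_0^\infty(\R^n)$. Let $\mathcal G_k$ be the space of distributions that belong to $H^{-k}_{\loc}(\omega;L^2(\R^n))$ together with all their $y$-derivatives. Then $XU\in\mathcal G_0$. The equation and the identity $[X_j,X_k]=\B_{jk}\cdot\nabla_y$ show that $\V\cdot\nabla_yU$ and $\B_{jk}\cdot\nabla_yU$ lie in $\mathcal G_1$.

Suppose $Z=\mathbf c(x)\cdot\nabla_y$, with $\mathbf c$ a polynomial, and $ZU\in\mathcal G_k$. Then
$$
\partial_j\mathbf c\cdot\nabla_yU=X_jZU-ZX_jU\in\mathcal G_{k+1}.
$$
By \eqref{H}, the vectors $\partial^\alpha\B_{jk}(x)$ and $\partial^\alpha\V(x)$ span $\R^n$ at each $x$. So each $w=\partial_{y_i}U$ lies in some $\mathcal G_k$. If $k\ge1$, then $\partial_{x_j}w=X_jw-\A_j\cdot\nabla_yw\in\mathcal G_k$, and hence $w\in\mathcal G_{k-1}$. Thus $w\in\mathcal G_0$. Integrating $\partial_dw=X_dw$ along vertical segments shows that $w\in L^2(\mathcal O\times\R^n)$ for every bounded $\mathcal O\subset\omega$.

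It follows that, for a.e.\ $\xi$, the function $\widehat w(\cdot,\xi)\in H^1_{\loc}(\overline\omega)$ solves $L\widehat w=0$ with the homogeneous boundary condition. The growth hypothesis gives $(1+|x|)^{-1}D\widehat w\in L^2(\omega)$ for a.e.\ $\xi$. By Poincar\'e's inequality for $|\widehat w|$, the quantity
$$
J(R)=\int_{\omega\cap\{|x|<R\}}|\widehat w|^2
$$
grows at most polynomially. On the other hand, \eqref{c2} with a cutoff at scale $R$ and $\inf m>0$ give $J(R)\le C_\xi R^{-2}J(2R)$. Iterating a fixed large number of times and letting $R\to\infty$, we obtain $\widehat w=0$.

Therefore $u$ is independent of $y$. Since $Xu=\nabla_xu$ is square integrable in $y$, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Theorem \ref{exist} gives existence and the estimates. Suppose two solutions have the same data, and both satisfy $N(Xu)\in L^2(\partial\Omega)$. By \eqref{strip}, their difference satisfies the hypothesis of Lemma \ref{unique}, so it is constant. For the Dirichlet problem this constant is zero.
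\end{proof}

\end{document}
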